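\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{\textbf{#1}}}

\title{A Direct Proof of the Lee--Huang--Yang Formula\\for the Hard-Core Simple Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahri and Jauslin recently proved that the hard-core Simple Equation for the Bose gas has a unique solution at each energy, and that this solution obeys the Lee--Huang--Yang formula. Their argument passes through a limit of soft cores. We give a short, self-contained proof that uses no approximation of the potential. The core acts on the equation as a positive measure on the unit ball, and Plancherel's theorem then gives an exact identity from which
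\[
e=2\pi\rho\Bigl(1+\frac{128}{15\sqrt\pi}\sqrt\rho+O(\rho)\Bigr),\qquad\rho\to0,
\]
can be read off. The same tools yield Bogolyubov's formula for the condensate fraction. They also show that the density is a strictly increasing function of the energy, so that the solution is unique at fixed density as well.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

In 1957, Lee, Huang and Yang (LHY) predicted the first two terms of the ground state energy of a dilute gas of bosonic hard spheres \cite{LHY57}. The first term was established by Dyson \cite{Dy57} and by Lieb and Yngvason \cite{LY98}. For the second, the lower bound is proved in \cite{FS23} and the upper bound in \cite{BBCOS26}.

Lieb's Simplified Approach \cite{Li63} replaces the many-body problem, through a non-rigorous factorization of correlations, by an equation for a single function on $\R^3$; see \cite{J23} for an introduction. Its most tractable version is the Simple Equation. For integrable potentials, Carlen, Jauslin and Lieb proved that this equation is solvable and that it reproduces the LHY energy \cite{CJL20} and Bogolyubov's condensate fraction \cite{CJL21}. The hard-core version was studied numerically in \cite{CHJL21}, and Bahri and Jauslin \cite{BJ26} have now extended both results to it. The purpose of this note is to give a simpler proof of their theorems.

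We write $r=|x|$ and take the core to be $B=\{r\le1\}$, so the scattering length is $1$. Let $\cC$ be the set of continuous, radial, integrable functions from $\R^3$ to $[0,1]$. Integrals without limits are over $\R^3$.

\begin{definition}[Hard-Core Simple Equation]
A solution consists of an energy per particle $e>0$, a density $\rho>0$ and a function $\tau\in\cC$ such that
\begin{equation}\label{eq:hc}
\Delta\tau=4e\tau-2e\rho\,\tau*\tau\quad\text{for }r>1,\qquad
\tau=1\quad\text{on }B,\qquad
\rho\int\tau=1.
\end{equation}
\end{definition}

Since $\tau$ is radial and $\tau*\tau$ is continuous, weak and classical solutions are the same. The following is the main theorem of \cite{BJ26}, with the error $o(\sqrt\rho)$ improved to $O(\rho)$.

\begin{theorem}[LHY Formula]\label{thm:LHY}
For every $e>0$, exactly one pair $(\tau,\rho)$ solves \eqref{eq:hc}. As $\rho\to0$, these solutions satisfy
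\begin{equation}\label{eq:LHY}
e=2\pi\rho\Bigl(1+\frac{128}{15\sqrt\pi}\sqrt\rho+O(\rho)\Bigr).
\end{equation}
\end{theorem}

\subsection{Condensate Fraction}

The condensate fraction is defined in \cite{CJL21,BJ26} through the response of the energy to a parameter $\mu\ge0$, at fixed density. The modified hard-core equation for $\tau\in\cC$ is
\begin{gather}
\Delta\tau=(4e+2\mu)\tau-2e\rho\,\tau*\tau\quad\text{for }r>1,\qquad \tau=1\quad\text{on }B,\label{eq:mu}\\
e(1-t)^2=\mu t,\qquad\text{where }t:=\rho\int\tau\le1.\label{eq:munorm}
\end{gather}
At $\mu=0$ this is \eqref{eq:hc}. The next theorem shows that $\rho$ and $\mu$ do determine the energy. In particular the map $e\mapsto\rho$ of Theorem~\ref{thm:LHY} is one-to-one, which was left open in \cite{BJ26}.

\begin{theorem}[Solutions at Fixed Density]\label{thm:rho}
For every $\mu\ge0$ and $\rho>0$, at most one pair $(\tau_\mu,e_\mu)$ solves \eqref{eq:mu}--\eqref{eq:munorm}, and there is one if $\rho<\frac3{8\pi}$. For fixed $\mu$, the density is a continuous, strictly increasing function of $e\in(0,\infty)$.
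\end{theorem}

We then recover the second main result of \cite{BJ26}, again with a better error term.

\begin{theorem}[Condensate Fraction]\label{thm:cf}
For $\rho<\frac3{8\pi}$, the map $\mu\mapsto e_\mu$ has a right derivative at $0$. The condensate fraction $\eta:=1-\partial_\mu e_\mu|_{\mu=0}$ satisfies
\[
\eta=1-\frac{8}{3\sqrt\pi}\sqrt\rho+O(\rho),\qquad\rho\to0.
\]
\end{theorem}

\subsection{Proof strategy: the core as a source}

The proof in \cite{BJ26} replaces the core by a step potential whose height tends to infinity. It compares four iteration schemes, differentiates the density with respect to the height using a linearized resolvent, and makes the soft-core expansions uniform in the height. We need none of these steps. In particular, the convergence of soft cores to the hard core \cite[Theorem~3]{BJ26} is neither used nor reproved here.

Instead, we read \eqref{eq:hc} as an equation on all of $\R^3$. The distribution $(-\Delta+4e)\tau-2e\rho\,\tau*\tau$ is a positive measure on $B$, and its mass has an explicit expression that decreases with $\rho\,\tau*\tau$ (Lemma~\ref{lem:linear}). This expression is used twice. Its monotonicity gives existence and uniqueness in Section~\ref{sec:construction}. Its evaluation by Plancherel's theorem gives the identity \eqref{eq:exact}, and with it the LHY formula, in Section~\ref{sec:LHY}. These two sections contain the whole proof of Theorem~\ref{thm:LHY}. Theorems~\ref{thm:rho} and~\ref{thm:cf} are proved in Section~\ref{sec:cf}.

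Several of the ideas come from earlier work. Lieb \cite{Li63} already treated the hard core directly in his low-density calculation, and observed that it is the easier case. Fixing $e$, iterating monotonically, and deducing uniqueness from minimality are due to \cite{CJL20}; for $\mu=0$ our iterates are the hard-core iterates of \cite{BJ26}, written differently. The quadratic equation for the Fourier transform is the basis of the low-density analysis in \cite{Li63,CJL20}. Its source is controlled in \cite{BJ26}, for soft cores, by viewing it as a probability measure on $B$. Representing a boundary condition by a surface charge is classical potential theory. Finally, \eqref{eq:depletion} is the hard-core analogue of the formula in \cite[Theorem~1.6]{CJL21}. What we add is the identity \eqref{eq:exact} with its elementary error bound, and the proof that the denominator in \eqref{eq:depletion} is always positive. No result of these papers is assumed below.

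%=====================================================================
\section{Construction of the Solution}\label{sec:construction}
%=====================================================================

We begin with the linear problem. Fix $\kappa>0$. For bounded, continuous, radial $f$ and $r>1$, let
\begin{equation}\label{eq:G}
\phi(r)=\frac{\ee^{-\kappa(r-1)}}r,\qquad
Gf(r)=\frac\kappa{2r}\int_1^\infty\bigl(\ee^{-\kappa|r-s|}-\ee^{-\kappa(r+s-2)}\bigr)f(s)\,s\,ds,
\end{equation}
and set $\phi=1$ and $Gf=0$ on $B$. Since $r\Delta w=(rw)''$ for radial $w$, the function $Gf$ is the unique bounded, continuous, radial $w$ that vanishes on $B$ and solves $(1-\kappa^{-2}\Delta)w=f$ for $r>1$. The kernel of $G$ is non-negative and symmetric with respect to $dx$, and $G1=1-\phi$. Hence $G$ has norm at most $1$ in both $L^\infty$ and $L^1$. Define
\[
w_f:=\phi+Gf=1-G(1-f),\qquad m_f:=\int\phi\,(1-f).
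\]
Thus $w_f$ is the solution of the same linear equation that equals $1$ on $B$. We write $\hat f(k)=\int\ee^{ik\cdot x}f(x)\,dx$.

\begin{lemma}[The core as a source]\label{lem:linear}
Let $f\in\cC$. Then $w_f\in\cC$ and $m_f>0$. Increasing $f$ increases $w_f$ and decreases $m_f$. Moreover,
\begin{equation}\label{eq:fourier}
\Bigl(1+\frac{|k|^2}{\kappa^2}\Bigr)\hat w_f=\hat f+m_fS_f,\qquad\text{with}\quad 0\le1-S_f(k)\le\min\Bigl\{2,\frac{|k|^2}6\Bigr\}.
\end{equation}
In particular, at $k=0$,
\begin{equation}\label{eq:mass}
m_f=\int w_f-\int f.
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from the two expressions for $w_f$, the properties of $G$, and $f\not\equiv1$. The distribution $(1-\kappa^{-2}\Delta)w_f-f$ vanishes for $r>1$ and equals $1-f$ for $r<1$. On the unit sphere, the jump of $\partial_rw_f$ gives it a surface density, which by \eqref{eq:G} is
\begin{equation}\label{eq:jump}
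-\kappa^{-2}\,\partial_rw_f(1^+)=\int_1^\infty\ee^{-\kappa(s-1)}(1-f(s))\,s\,ds=\frac1{4\pi}\int_{r>1}\phi\,(1-f)>0.
\end{equation}
The distribution therefore equals $m_f\nu$, where $\nu$ is a radial probability measure on $B$. Taking Fourier transforms gives \eqref{eq:fourier} with
\[
S_f(k)=\int_B\frac{\sin(|k||y|)}{|k||y|}\,d\nu(y),
\]
because $0\le1-z^{-1}\sin z\le\min\{2,z^2/6\}$.
\end{proof}

We now turn to the nonlinear equation. We include $\mu$, since this requires no extra argument. Set
\[
\kappa=\sqrt{4e+2\mu},\qquad\theta=\frac{4e}{\kappa^2}\in(0,1].
\]
For Theorem~\ref{thm:LHY} the reader may take $\mu=0$ and $\theta=1$.

Let $\tau\in\cC$ with $t=\rho\int\tau\le1$. Then $f:=\frac12\theta\rho\,\tau*\tau$ lies in $\cC$ and is at most $\frac12$, and \eqref{eq:mu} says that $\tau=w_f$. In that case \eqref{eq:mass} gives $2\rho m_f=2t-\theta t^2$, while \eqref{eq:munorm} can be rewritten as $2t-\theta t^2=\theta$. So \eqref{eq:mu}--\eqref{eq:munorm} is equivalent to
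\begin{equation}\label{eq:fixed}
\tau=w_f,\qquad\rho=\frac\theta{2m_f},\qquad f=\frac{\theta\rho}2\,\tau*\tau,\qquad\rho\int\tau\le1.
\end{equation}

\begin{lemma}[Existence and uniqueness]\label{lem:exist}
For every $e>0$ and $\mu\ge0$, exactly one pair $(\tau,\rho)$ solves \eqref{eq:mu}--\eqref{eq:munorm}.
\end{lemma}

\begin{proof}
Starting from $f_0=0$, define
\begin{equation}\label{eq:iteration}
\tau_n=w_{f_n},\qquad\rho_n=\frac\theta{2m_{f_n}},\qquad f_{n+1}=\frac{\theta\rho_n}2\,\tau_n*\tau_n.
\end{equation}
By Lemma~\ref{lem:linear}, all three quantities are increasing functions of $f_n\in\cC$.

\step{Existence.} We claim that $f_n\in\cC$, $f_n\le f_{n+1}$ and $\rho_n\int\tau_n\le1$ for all $n$. This holds for $n=0$, where $\rho_0\int\tau_0=\theta/2$. Suppose it holds for $n$. Then $f_{n+1}\le\frac12$, so $f_{n+1}\in\cC$, and monotonicity gives $\tau_n\le\tau_{n+1}$ and $f_{n+1}\le f_{n+2}$. Also $\int f_{n+1}\le\frac12\int\tau_n\le\frac12\int\tau_{n+1}$. By \eqref{eq:mass}, $m_{f_{n+1}}\ge\frac12\int\tau_{n+1}$, so $\rho_{n+1}\int\tau_{n+1}\le1$. This proves the claim.

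The positive sequences $\rho_n$ and $\int\tau_n$ increase and their product is at most $1$, so both are bounded. By monotone convergence, the limits of $\tau_n$, $\rho_n$ and $f_n$ satisfy \eqref{eq:fixed}. The limit $f$ is a convolution of bounded integrable functions, so it is continuous. Hence $f\in\cC$ and $\tau=w_f\in\cC$.

\step{Uniqueness.} Let $(\tilde\tau,\tilde\rho,\tilde f)$ also satisfy \eqref{eq:fixed}. From $\tilde f\ge f_0$, monotonicity gives $\tilde f\ge f_n$ for all $n$. Hence $\tilde\tau\ge\tau$ and $\tilde\rho\ge\rho$. But $2t-\theta t^2=\theta$ has only one root in $(0,1]$, so $\tilde\rho\int\tilde\tau=\rho\int\tau$. Both inequalities are therefore equalities.
\end{proof}

For $f=0$, direct integration gives
\[
m_0=\int\phi=\frac{4\pi P}{\kappa^2},\qquad P:=1+\kappa+\frac{\kappa^2}3.
\]
The solution has $0\le f\le\frac12$, so $\frac12m_0\le m_f\le m_0$. By \eqref{eq:fixed}, this means
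\begin{equation}\label{eq:apriori}
\frac e{2\pi P}\le\rho\le\frac e{\pi P}.
\end{equation}

%=====================================================================
\section{The LHY Formula}\label{sec:LHY}
%=====================================================================

In this section $\mu=0$, so $\theta=1$ and $\kappa=2\sqrt e$. We regard radial Fourier transforms as functions of $p=|k|/\kappa$, so that $(2\pi)^{-3}d^3k$ becomes $\frac{\kappa^3}{2\pi^2}p^2\,dp$. Let
\[
u(p):=\rho\hat\tau(k),\qquad U(p):=1+p^2-p\sqrt{p^2+2}.
\]

\begin{lemma}\label{lem:u}
For all $e>0$ and $p>0$,
\[
|u|,\,U\le\frac1{1+2p^2},\qquad0\le U-u\le\min\Bigl\{\frac{\kappa^2}{12},\frac1{p^2}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Since $\rho\tau$ is a radial probability density, $u$ is real and $|u|\le1$. Also $0<U\le1$. Multiplying \eqref{eq:fourier} by $2\rho$ and using \eqref{eq:fixed} gives the first of the equations
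\[
u\,(2+2p^2-u)=S_f,\qquad U\,(2+2p^2-U)=1,
\]
and the second follows from the definition of $U$. Both brackets are at least $1+2p^2$ and $|S_f|\le1$, which proves the first bound. Subtracting the equations gives $(U-u)(2+2p^2-U-u)=1-S_f$. Here the second factor is at least $2p^2$, so the second bound follows from \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LHY}]
Existence and uniqueness are given by Lemma~\ref{lem:exist}.

\step{An exact identity.} Taking $f=0$ in \eqref{eq:fourier} gives $\hat\phi=m_0S_0/(1+p^2)$. By \eqref{eq:fixed}, the definition of $m_f$, and Plancherel's theorem,
\[
\frac1{2\rho}=m_0-\frac\rho2\int\phi\,(\tau*\tau)
=m_0-\frac{m_0\kappa^3}{4\pi^2\rho}\int_0^\infty\frac{p^2S_0u^2}{1+p^2}\,dp.
\]
Multiplying by $8\pi\rho/(\kappa^2m_0)$, we obtain
\begin{equation}\label{eq:exact}
\frac{2\pi\rho}e=\frac1{1+\kappa+\kappa^2/3}+\frac{2\kappa}\pi\int_0^\infty\frac{p^2S_0u^2}{1+p^2}\,dp.
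\end{equation}

\step{The integral.} By \eqref{eq:fourier} and Lemma~\ref{lem:u},
\[
|S_0u^2-U^2|\le(1-S_0)u^2+(U-u)|U+u|\le\frac{\kappa^2}{4(1+2p^2)}.
\]
So replacing $S_0u^2$ by $U^2$ changes the right side of \eqref{eq:exact} by at most $\kappa^3/4$. Since $U^2=2(1+p^2)U-1$,
\begin{align*}
\int_0^\infty\frac{p^2U^2}{1+p^2}\,dp
&=\int_0^\infty\Bigl(\frac1{1+p^2}+2p^2U-1\Bigr)dp\\
&=\frac\pi2+\Bigl[\tfrac25p^5+\tfrac23p^3-p-\tfrac2{15}(3p^2-4)(p^2+2)^{3/2}\Bigr]_0^\infty
=\frac\pi2-\frac{16\sqrt2}{15}.
\end{align*}
Hence, for every $e>0$,
\begin{equation}\label{eq:explicit}
\left|\frac{2\pi\rho}e-\frac1{1+\kappa+\kappa^2/3}-\kappa+\frac{32\sqrt2}{15\pi}\,\kappa\right|\le\frac{\kappa^3}4.
\end{equation}

\step{Low density.} The lower bound $\kappa^2/(8\pi P)$ in \eqref{eq:apriori} is positive and increasing in $\kappa$, so $\rho\to0$ forces $\kappa\to0$. Then \eqref{eq:explicit} gives
\[
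\frac e{2\pi\rho}=1+\frac{32\sqrt2}{15\pi}\,\kappa+O(\kappa^2).
\]
In particular $\kappa=2\sqrt e=\sqrt{8\pi\rho}+O(\rho)$, and substituting this yields \eqref{eq:LHY}.
\end{proof}

\begin{remark}[The next order]
Expanding \eqref{eq:explicit} one step further identifies the term $O(\rho)$ in \eqref{eq:LHY} as $\bigl(\frac{8192}{75\pi}-\frac{16\pi}3\bigr)\rho+O(\rho^{3/2})$.
\end{remark}

%=====================================================================
\section{Condensate Fraction}\label{sec:cf}
%=====================================================================

Theorems~\ref{thm:rho} and~\ref{thm:cf} both follow from an identity between two solutions with the same density. Below, \emph{decreasing} means radial and non-increasing in $r$. The convolution of two non-negative decreasing functions is decreasing, since the layer-cake formula reduces this to the case of two balls.

\subsection{Comparison of two solutions}

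\begin{lemma}[Radial monotonicity]\label{lem:decreasing}
If $f\in\cC$ is decreasing, then so is $w_f$. Every solution $\tau$ of \eqref{eq:mu}--\eqref{eq:munorm} is decreasing.
\end{lemma}

\begin{proof}
The function $w=w_f$ is integrable and $0\le w\le1=w(1)$. If it is not decreasing, it has a local minimum $r_1>1$ and a local maximum $r_2>r_1$ with $w(r_1)<w(r_2)$. From $f=w-\kappa^{-2}\Delta w$ we get $f(r_1)\le w(r_1)<w(r_2)\le f(r_2)$, a contradiction. It follows that the iterates \eqref{eq:iteration} are decreasing, and so is their limit.
\end{proof}

Next we solve the linearized equation. Let $C_h$ denote convolution with $h$.

\begin{lemma}\label{lem:Phi}
Fix $\kappa$. For decreasing $h\ge0$ with $\int h\le1$, the series $\Phi_h:=\sum_{n\ge0}(GC_h)^n\phi$ defines a continuous decreasing function with
\[
0\le\Phi_h\le1,\qquad\Phi_h=\phi+G(h*\Phi_h),\qquad\partial_r\Phi_h(1^+)<0.
\]
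The map $h\mapsto\Phi_h$ is continuous from $L^1$ to $L^\infty$.
\end{lemma}

\begin{proof}
The partial sums arise by iterating $\Sigma\mapsto w_{h*\Sigma}$ from $\Sigma=0$. By Lemmas~\ref{lem:linear} and~\ref{lem:decreasing}, they lie in $\cC$ and are decreasing. Let $Y=\kappa^2\ee^{-\kappa r}/(4\pi r)$, so that $\hat Y=(1+p^2)^{-1}$ with $p=|k|/\kappa$. For radial $g\ge0$, comparison with \eqref{eq:G} shows that
\[
Y*g(r)=\frac\kappa{2r}\int_0^\infty\bigl(\ee^{-\kappa|r-s|}-\ee^{-\kappa(r+s)}\bigr)g(s)\,s\,ds\ge Gg(r).
\]
Hence, for $n\ge2$,
\[
0\le(GC_h)^n\phi\le Y^{*n}*h^{*n}*\phi\le m_0\|Y^{*n}\|_\infty\le\frac{m_0\kappa^3}{2\pi^2}\int_0^\infty\frac{p^2\,dp}{(1+p^2)^n}.
\]
The integrals on the right sum to $\pi/2$ over $n\ge2$, so the series converges uniformly in $x$ and $h$. Each term is continuous in $x$ and depends continuously on $h$, so the same holds for $\Phi_h$, and the equation follows. Uniform convergence also shows that $\Phi_h$, and hence $h*\Phi_h$, vanishes at infinity. The computation \eqref{eq:jump} with $f=h*\Phi_h$ then gives $\partial_r\Phi_h(1^+)<0$.
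\end{proof}

\begin{lemma}[Difference identity]\label{lem:difference}
Let $(\tau,e,\mu)$ and $(\tilde\tau,\tilde e,\tilde\mu)$ solve \eqref{eq:mu}--\eqref{eq:munorm} with the same $\rho$. Take $\kappa$ and $\theta$ from the first solution, and set
\[
h=\frac{\theta\rho}2(\tau+\tilde\tau),\qquad N=\rho\int\Phi_h\,\tilde\tau,\qquad D=\rho^2\int\Phi_h\,(\tilde\tau*\tilde\tau).
\]
Then
\begin{equation}\label{eq:difference}
(\tilde e-e)(1-2N+D)=(\tilde\mu-\mu)N\qquad\text{and}\qquad1-2N+D>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ is decreasing and $\int h\le1$, so $\Phi:=\Phi_h$ is defined. On $\R^3$, let $q=(4e+2\mu)\tau-2e\rho\,\tau*\tau$, and define $\tilde q$ in the same way from the second solution. Then $q=\Delta\tau$ for $r>1$, and $\int q=2e/\rho$ by \eqref{eq:mass} and \eqref{eq:fixed}. The corresponding statements hold for $\tilde q$.

\step{The identity.} With $\delta=\tilde\tau-\tau$, we have
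\[
\tilde q-q=\kappa^2(\delta-h*\delta)+g,\qquad
g:=(\tilde e-e)(4\tilde\tau-2\rho\,\tilde\tau*\tilde\tau)+2(\tilde\mu-\mu)\tilde\tau.
\]
Since $\Delta\delta=\tilde q-q$ for $r>1$ and $\delta=0$ on $B$, it follows that $\delta=G(h*\delta-\kappa^{-2}g)$. Also $1-\Phi=G(1-h*\Phi)$. The functions $\delta$ and $g$ are integrable and $\Phi$ is bounded, so the symmetry of $G$ gives
\[
\int(1-\Phi)(h*\delta-\kappa^{-2}g)=\int(1-h*\Phi)\,\delta.
\]
The terms $\int\Phi\,(h*\delta)$ and $\int(h*\Phi)\,\delta$ cancel, leaving
\[
\int\Phi g=\int\bigl(\kappa^2(\delta-h*\delta)+g\bigr)=\int(\tilde q-q)=\frac{2(\tilde e-e)}\rho.
\]
Since $\rho\int\Phi g=(\tilde e-e)(4N-2D)+2(\tilde\mu-\mu)N$, this is the identity in \eqref{eq:difference}.

\step{Positivity.} The function $1-\Phi$ vanishes on $B$, so integration by parts gives
\[
2\tilde e(1-2N+D)-2\tilde\mu N=\rho\int(1-\Phi)\,\tilde q=\rho\int_{r>1}(1-\Phi)\,\Delta\tilde\tau=\rho\int_{r>1}\partial_r\Phi\;\partial_r\tilde\tau.
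\]
There is no boundary term at infinity: $r^2\partial_r\tilde\tau$ has a limit because $\tilde q$ is integrable, and this limit is $0$ because $\tilde\tau$ is integrable. Both derivatives in the last integral are non-positive. They are strictly negative near $r=1$, by Lemma~\ref{lem:Phi} and \eqref{eq:jump}. So the integral is positive, and $1-2N+D>0$ because $\tilde\mu N\ge0$.
\end{proof}

\subsection{Solutions at fixed density}

\begin{lemma}[Continuity]\label{lem:continuity}
The solution $(\tau,\rho)\in L^1\times(0,\infty)$ of Lemma~\ref{lem:exist} depends continuously on $(e,\mu)\in(0,\infty)\times[0,\infty)$.
\end{lemma}

\begin{proof}
The function $\phi\in L^1$ is continuous in $\kappa$. So is $G$, in the $L^1$ operator norm, by the resolvent identity for the Dirichlet resolvent $\kappa^{-2}G=(\kappa^2-\Delta)^{-1}$. By induction and \eqref{eq:mass}, each iterate $(\tau_n,\rho_n)$ is continuous in $(e,\mu)$. The increasing limits $\rho$ and $\int\tau$ are therefore lower semicontinuous. They are positive and their product $t=(1-\sqrt{1-\theta^2})/\theta$ is continuous, so both are continuous. By Dini's theorem, $\|\tau-\tau_n\|_1=\int\tau-\int\tau_n$ tends to $0$ locally uniformly. Hence $\tau$ is continuous in $L^1$.
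\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
If two solutions have the same $\rho$ and $\mu$, then \eqref{eq:difference} gives $\tilde e=e$, and Lemma~\ref{lem:exist} gives $\tilde\tau=\tau$. So for fixed $\mu$, the positive continuous function $e\mapsto\rho(e,\mu)$ is one-to-one. By \eqref{eq:apriori}, it tends to $0$ as $e\to0$, and its lower limit as $e\to\infty$ is at least $\frac3{8\pi}$. It is therefore strictly increasing, and its range contains $(0,\frac3{8\pi})$.
\end{proof}

\subsection{Low-density expansion}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Fix $\rho<\frac3{8\pi}$, let $(\tau,e)$ be the solution at $\mu=0$, and use the notation of Section~\ref{sec:LHY}.

\step{The derivative.} For $0<\varepsilon<e$ we have $\rho(e-\varepsilon,0)<\rho<\rho(e+\varepsilon,0)$. By Lemma~\ref{lem:continuity} these inequalities persist for small $\mu$, and then $|e_\mu-e|<\varepsilon$. Thus $e_\mu\to e$, and $\tau_\mu\to\tau$ in $L^1$, as $\mu\to0$. Apply Lemma~\ref{lem:difference} to $(\tau,e,0)$ and $(\tau_\mu,e_\mu,\mu)$. By Lemma~\ref{lem:Phi}, $\Phi_h$ converges uniformly to $\Phi:=\Phi_{\rho\tau}$. Therefore
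\begin{equation}\label{eq:depletion}
\lim_{\mu\downarrow0}\frac{e_\mu-e}\mu=\frac N{1-2N+D},\qquad N=\rho\int\Phi\,\tau,\qquad D=\rho^2\int\Phi\,(\tau*\tau).
\end{equation}
The denominator is positive by Lemma~\ref{lem:difference}, applied to two copies of $(\tau,e,0)$.

\step{Fourier representation.} Now let $\rho\to0$, so that $\kappa\to0$. For $0<s<1$ the series for $\Phi_{s\rho\tau}$ converges in $L^1$. Hence $\Phi_{s\rho\tau}=w_F$ with $F=s\rho\,\tau*\Phi_{s\rho\tau}\in\cC$, and \eqref{eq:fourier} reads $(1+p^2-su)\hat\Phi_{s\rho\tau}=m_FS_F$. By Plancherel's theorem,
\[
\rho\int\Phi_{s\rho\tau}\,\tau=\frac{\kappa^3m_F}{2\pi^2}\int_0^\infty\frac{p^2\,u}{1+p^2-su}\,S_F\,dp.
\]
The same formula with $u^2$ in the numerator gives $\rho^2\int\Phi_{s\rho\tau}(\tau*\tau)$. In both cases the fraction under the integral is at most $|u|\le(1+2p^2)^{-1}$ in absolute value. So replacing $S_F$ by $1$ changes the integral by at most
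\[
\int_0^\infty\frac{\min\{2,\kappa^2p^2/6\}}{1+2p^2}\,dp=O(\kappa),
\]
uniformly in $s$. As $s\to1$, we have $\Phi_{s\rho\tau}\to\Phi$ uniformly, so $m_F\to m:=\int\phi\,(1-\rho\,\tau*\Phi)$. Since $m\le m_0=O(\kappa^{-2})$, dominated convergence gives $N,D=O(\kappa)$ and
\begin{equation}\label{eq:N}
N=\frac{\kappa^3m}{2\pi^2}\left(\int_0^\infty\frac{p^2\,u}{1+p^2-u}\,dp+O(\kappa)\right).
\end{equation}

\step{The leading term.} The function $\rho\,\tau*\Phi$ is decreasing and equals $N$ at the origin. Hence $(1-N)m_0\le m\le m_0$, and $\kappa^2m=4\pi+O(\kappa)$. For $z\le U$, the derivative of $z\mapsto p^2z/(1+p^2-z)$ lies in $[0,1]$, because $(1+p^2-U)^2=p^2(p^2+2)$. So replacing $u$ by $U$ changes the integral in \eqref{eq:N} by at most $\int_0^\infty(U-u)\,dp$, which is $O(\kappa)$ by Lemma~\ref{lem:u}. Finally,
\[
\int_0^\infty\frac{p^2\,U}{1+p^2-U}\,dp=\Bigl[\tfrac13(p^2-1)\sqrt{p^2+2}-\tfrac13p^3\Bigr]_0^\infty=\frac{\sqrt2}3.
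\]
Inserting this in \eqref{eq:N} and \eqref{eq:depletion}, and using $\kappa=\sqrt{8\pi\rho}+O(\rho)$, we conclude that
\[
1-\eta=\frac{2\sqrt2}{3\pi}\,\kappa+O(\kappa^2)=\frac8{3\sqrt\pi}\sqrt\rho+O(\rho).\qedhere
\]
\end{proof}

\end{document}
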